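\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter{\abs}{|}{|}
\newcommand{\normsup}[1]{\|#1\|_{\infty}}
\newcommand{\normlip}[1]{\|#1\|_{\mathrm{Lip}}}
\newcommand{\prodG}{\mathbin{\triangleright}}
\newcommand{\expG}{\exp_{\triangleright}}
\newcommand{\logG}{\log_{\triangleright}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\dD}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\uV}{\mathrm{V}}
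\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cWln}{\mathcal{W}_{\leq n}}

\begin{document}

\title{Solving General\\ Rough Differential Equations\\ with a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Lejay proved the existence of solutions to differential equations driven
by a rough path with values in a general graded algebra, when the vector
fields form a Newtonian map. We give a short, self-contained proof of this
result. One differentiation compares the log-ODE approximation with the Euler
expansion. A telescoping sum then controls the numerical scheme on the whole
time interval, using only a uniform Lipschitz bound on the Euler expansion.
No composition formula, sewing lemma or small time horizon is needed. The
algebra may have any dimension. An example shows that the assumption of finite
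dimension has to be put on the state space.
\end{abstract}

\section{Introduction}

The theory of rough paths of T.~Lyons \cite{lyons} gives a meaning to
differential equations whose driver is too irregular for classical
integration. The driver is enriched with substitutes for its iterated
integrals, which may be indexed by words or, following M.~Gubinelli
\cite{gubinelli}, by trees. A.~M.~Davie \cite{davie} observed that a solution
to such a rough differential equation (RDE) may be defined through its local
behavior. Given approximations $\phi_{t,s}$ of the dynamics and a control
$\omega$, a \emph{D-solution} is a continuous path $y$ in the state space
$\uV$ with
\begin{equation}
    \label{eq:intro}
    \abs{y_t-\phi_{t,s}(y_s)}\leq C\omega_{s,t}^\theta
    \text{ for all }s\leq t,\text{ where }\theta>1.
\end{equation}

In \cite{lejay}, A.~Lejay treats many kinds of drivers at once. The rough path
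$\bx$ lives in a graded algebra $\cW$, truncated at a level $n$. The vector
fields are given by a linear map $F$ such that
$\dD F[\beta]\cdot F[\alpha]=F[\alpha\beta]$ for suitable $\alpha$, called a
Newtonian map. The approximation $\phi_{t,s}$ is the time-one map of the
ordinary differential equation (ODE) with vector field $F[\log\bx_{s,t}]$, as
in the works of F.~Castell \& J.~Gaines \cite{castell} and I.~Bailleul
\cite{bailleul}. The main result, \cite[Proposition~2]{lejay}, is that
\eqref{eq:intro} has a solution with $\theta=(n+1)/p$ for any $p$-rough path
with $n\geq\lfloor p\rfloor$.

The proof in \cite{lejay} starts from a Taylor formula, obtained by iterating
the Newton formula and resumming multiple integrals. A composition formula for
the Baker--Campbell--Hausdorff--Dynkin (BCHD) product follows. Together with
the Gronwall lemma, it shows that $\phi$ is an almost flow. The conclusion is
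then left to the non-linear sewing lemma of A.~Brault \& A.~Lejay
\cite{brault}, which controls the iterates of $\phi$ on a small time horizon
and proves their equicontinuity. Solutions on longer intervals have to be
pasted from local ones.

The other constructions known to us use more structure. P.~Friz \& N.~Victoir
\cite{friz2008,friz} rely on geodesics in the free nilpotent group. I.~Bailleul
\cite{bailleul} in the tensor algebra, and H.~Kern \& T.~Lyons \cite{kern} in
Hopf algebras, build unique flows from smoother vector fields. The known fixed
point arguments use a cocycle which need not exist, see \cite{bruned}. For
branched rough paths, L.~Agabiti, A.~Bonicelli \& L.~Zambotti \cite{agabiti}
recently obtained \textit{a priori} bounds for Lipschitz, possibly unbounded,
elementary differentials, from a combinatorial formula for the remainders.

Our main simplification concerns the sewing step. In
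\cite{davie,friz2008,bailleul,brault}, the error of the scheme on an interval
is compared with the errors on its two halves. For approximations with
Lipschitz constant $\Lambda$, this produces a factor $(1+\Lambda)2^{-\theta}$.
It is smaller than $1$ only if $\Lambda$ is close enough to $1$, whence the
small horizons, or the exponential corrections of \cite[Lemma~10.59]{friz}. We
cut the interval into about $N$ pieces instead. Each local error is carried to
the final time by a \emph{single} Euler map $\psi_{t,s}:=F[\bx_{s,t}]$, so that
Lipschitz constants are never multiplied. The factor becomes
$\Lambda N^{1-\theta}$, which is small for large $N$ whatever $\Lambda$ is.

This leads to a proof in three steps.
\begin{itemize}[noitemsep,leftmargin=2em]
    \item One differentiation shows that $\psi_{t,s}\circ\phi_{s,r}$ is close
    to $\psi_{t,r}$. No estimate on $\phi_{t,s}\circ\phi_{s,r}$ or on
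    $\normlip{\phi_{t,s}}$ is required, and the BCHD product does not appear.
    \item A telescoping sum gives \eqref{eq:intro} on any finite subset of
    $[0,T]$, with one constant and for any $T$. The almost flow inequality is
    a by-product.
    \item Since \eqref{eq:intro} is a family of closed conditions, compactness
    solves all of them at once, without interpolation or equicontinuity.
\end{itemize}
Besides calculus, we use only the Cauchy--Lipschitz and Tychonoff theorems.
We do not revisit the uniqueness and decay results of \cite{lejay}.

The ingredients have classical origins. The Taylor formula is that of
\cite{lejay}, and we prove it by the usual variation of constants argument. The
induction on the number of points comes from \cite{davie}, and the removal of
points from L.~C.~Young \cite{young} and \cite{lyons}. The telescoping sum is
the ``Lady Windermere's fan'' of numerical analysis \cite{hnw}. Such a sum
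usually transports the errors by the exact flow, or by iterates of the scheme
as in \cite{bailleul}. Here solutions need not be unique, so that no Lipschitz
bound on these maps is available. Our contribution is to use the Euler maps in
their place, on a bounded number of pieces.

One hypothesis calls for a comment. As printed, \cite[Proposition~2]{lejay}
assumes that $\cW$ is finite dimensional, while the result of \cite{brault}
which ends its proof assumes this of $\uV$. We prove the result for a finite
dimensional $\uV$ and any $\cW$, and we show that it is false with the printed
assumption alone.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:taylor} contains the algebraic setup and the Taylor formula.
The existence result is stated and proved in Section~\ref{sec:rde}.
Section~\ref{sec:dim}, on which the proof does not depend, gives the
counterexample.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
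\section{The Taylor formula with remainder}
\label{sec:taylor}

\subsection{Algebraic setup}

We fix a real Banach space $\uV$ and an integer $n\geq1$. We write $\dD$ for
the Fréchet derivative.

\begin{hypothesis}
    \label{hyp:algebra}
    We are given a real graded unital algebra $\cW=\bigoplus_{k\geq0}\cW_k$,
    possibly non-associative, with $\cW_0=\RR1$ and a norm such that
    $\abs{\alpha\beta}\leq\abs{\alpha}\abs{\beta}$. The component of $\alpha$
    in $\cW_i$ is written $\alpha^{(i)}$. We are also given a linear subspace
    $\cL$ of $\cW$ such that $\alpha^{(i)}\in\cL$ whenever $\alpha\in\cL$ and
    $i\leq n$.
\end{hypothesis}

\begin{notation}[Truncated product and exponential]
    For $\alpha,\beta\in\cWln:=\bigoplus_{k=0}^n\cW_k$, we set
    \begin{equation*}
        L_\alpha\beta:=\alpha\prodG\beta:=\sum_{i+j\leq n}\alpha^{(i)}\beta^{(j)}.
    \end{equation*}
    If $\alpha^{(0)}=0$, then $L_\alpha^{n+1}=0$. In this case, we set
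    $e^{L_\alpha}:=\sum_{k=0}^nL_\alpha^k/k!$ and
    $\expG(\alpha):=e^{L_\alpha}1$.
\end{notation}

\begin{notation}[Logarithm]
    \label{not:log}
    Let $x\in\cWln$ with $x^{(0)}=1$. The equation $\expG(\alpha)=x$ reads
    $\alpha=x-1-\sum_{k=2}^nL_\alpha^k1/k!$. In degree $i$, the right-hand side
    involves $\alpha$ only through $\alpha^{(1)},\dotsc,\alpha^{(i-1)}$. There
    is thus a unique solution with $\alpha^{(0)}=0$, written $\logG(x)$. By
    induction, $\logG(x)^{(i)}$ is a universal linear combination of products
    of $x^{(1)},\dotsc,x^{(i)}$ with total degree $i$.
\end{notation}

\subsection{Newtonian maps}

We keep from the definition in \cite{lejay} only the part that concerns
degrees up to $n$.

\begin{definition}[Newtonian map]
    A linear map $F:\cWln\to\cC^1(\uV,\uV)$ is \emph{Newtonian} if $F[1]=\id$
    and
    \begin{equation}
        \label{eq:newton}
        \dD F[\beta]\cdot F[\alpha]=F[\alpha\beta]
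        \text{ for }\alpha\in\cL\cap\cW_i,\ \beta\in\cW_j,\ i\geq1,\ i+j\leq n.
    \end{equation}
\end{definition}

\begin{hypothesis}
    \label{hyp:field}
    The map $F$ is Newtonian and, for some $\nu\geq0$,
    \begin{equation*}
        \normsup{F[\gamma]}\leq\nu\abs{\gamma}\text{ and }
        \normlip{F[\gamma]}\leq\nu\abs{\gamma}
        \text{ for }\gamma\in\cW_i,\ 1\leq i\leq n.
    \end{equation*}
\end{hypothesis}

\subsection{The Taylor formula by differentiation}

\begin{lemma}[Taylor formula]
    \label{lem:taylor}
    Let $\alpha\in\cL\cap\cWln$ with $\alpha^{(0)}=0$, and let $z:[0,1]\to\uV$
    solve $\dot z_u=F[\alpha](z_u)$. For $\beta\in\cWln$, set
    $\beta_u:=e^{(1-u)L_\alpha}\beta$. Then
    \begin{equation}
        \label{eq:taylor}
        F[\beta](z_1)-F[e^{L_\alpha}\beta](z_0)
        =\sum_{\substack{1\leq i,j\leq n\\ i+j>n}}
        \int_0^1\dD F[\beta_u^{(j)}](z_u)\cdot F[\alpha^{(i)}](z_u)\vd u.
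    \end{equation}
\end{lemma}

\begin{proof}
    The path $\beta_u$ is polynomial in $u$, with
    $\dot\beta_u=-\alpha\prodG\beta_u$. As $F$ is linear, the chain rule gives
    \begin{equation*}
        \frac{\mathrm{d}}{\mathrm{d}u}F[\beta_u](z_u)
        =\dD F[\beta_u](z_u)\cdot F[\alpha](z_u)-F[\alpha\prodG\beta_u](z_u).
    \end{equation*}
    Expand $\alpha=\sum_{i=1}^n\alpha^{(i)}$ and
    $\beta_u=\sum_{j=0}^n\beta_u^{(j)}$. By \eqref{eq:newton}, the terms with
    $i+j\leq n$ cancel. These include all the terms with $j=0$. It remains to
    integrate over $[0,1]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential equations controlled by rough paths}
\label{sec:rde}

\subsection{Rough paths in a graded algebra}

All the times belong to $[0,T]$, where $T>0$ is arbitrary. We fix a
\emph{control}, that is, a family $(\omega_{s,t})_{s\leq t}$ of non-negative
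numbers such that $\omega_{r,s}+\omega_{s,t}\leq\omega_{r,t}$ for
$r\leq s\leq t$, and $\omega_{s,t}\to0$ as $t-s\to0$.

\begin{hypothesis}
    \label{hyp:path}
    Let $p\geq1$ with $n\geq\lfloor p\rfloor$, so that $\theta:=(n+1)/p>1$. We
    are given $\mu\geq0$ and a family $(\bx_{s,t})_{s\leq t}$ in $\cWln$ with
    $\bx^{(0)}_{s,t}=1$ and $\blambda_{s,t}:=\logG(\bx_{s,t})\in\cL$, such that
    \begin{align}
        \label{eq:size}
        \abs{\bx^{(i)}_{s,t}}&\leq\mu\,\omega_{s,t}^{i/p}
        &&\text{for }s\leq t,\ 1\leq i\leq n,\\
        \label{eq:chen}
        e^{L_{\blambda_{r,s}}}\bx_{s,t}&=\bx_{r,t}
        &&\text{for }r\leq s\leq t.
    \end{align}
\end{hypothesis}

\begin{remark}
    If $\cW$ is associative, then $e^{L_\alpha}\beta=\expG(\alpha)\prodG\beta$,
    and \eqref{eq:chen} is the Chen relation
    $\bx_{r,s}\prodG\bx_{s,t}=\bx_{r,t}$. Otherwise, products are performed
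    from right to left in \cite[Convention~1]{lejay}, where
    $\expG(\alpha)\prodG\beta$ in the Taylor formula stands for
    $e^{L_\alpha}\beta$. Then \eqref{eq:chen} is the Chen relation read with
    this convention, which is how it enters the proof in \cite{lejay}.
\end{remark}

\begin{notation}[The two approximations]
    For $s\leq t$ and $a\in\uV$, we set
    \begin{equation*}
        \psi_{t,s}(a):=F[\bx_{s,t}](a)\text{ and }\phi_{t,s}(a):=z_1,
        \text{ where }\dot z_u=F[\blambda_{s,t}](z_u),\ z_0=a.
    \end{equation*}
    By the Cauchy--Lipschitz theorem, $\phi_{t,s}$ is well defined and
    continuous. Since $\omega_{t,t}=0$, we have $\bx_{t,t}=1$ and
    $\phi_{t,t}=\psi_{t,t}=\id$.
\end{notation}

\subsection{Existence of D-solutions}

\begin{proposition}
    \label{prop:main}
    Under Hypotheses~\ref{hyp:algebra}, \ref{hyp:field} and~\ref{hyp:path},
    there is a constant $C$, depending only on $n$, $p$, $\mu$, $\nu$ and
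    $\omega_{0,T}$, with the following properties.
    \begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
        \item For any times $t_0<\dotsb<t_k$,
        \begin{equation}
            \label{eq:iterates}
            \normsup{\phi_{t_k,t_{k-1}}\circ\dotsb\circ\phi_{t_1,t_0}-\phi_{t_k,t_0}}
            \leq C\omega_{t_0,t_k}^{(n+1)/p}.
        \end{equation}
        \item If $\uV$ is finite dimensional, then for any $a\in\uV$, there is
        a continuous path $y:[0,T]\to\uV$ with $y_0=a$ and
        \begin{equation}
            \label{eq:D}
            \abs{y_t-\phi_{t,s}(y_s)}\leq C\omega_{s,t}^{(n+1)/p}
            \text{ for }0\leq s\leq t\leq T.
        \end{equation}
    \end{enumerate}
\end{proposition}

The proof rests on two lemmas. The first one is the Taylor formula applied to
the rough path.

\begin{lemma}
    \label{lem:bounds}
    There are $\Lambda\geq1$ and $M\geq0$, depending only on $n$, $p$, $\mu$,
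    $\nu$ and $\omega_{0,T}$, such that
    \begin{equation}
        \label{eq:bounds}
        \normlip{\psi_{t,s}}\leq\Lambda\text{ and }
        \normsup{\psi_{t,s}\circ\phi_{s,r}-\psi_{t,r}}\leq M\omega_{r,t}^\theta
        \text{ for }r\leq s\leq t.
    \end{equation}
\end{lemma}

\begin{proof}
    By Hypothesis~\ref{hyp:field} and \eqref{eq:size}, we may take
    $\Lambda:=1+\mu\nu\sum_{i=1}^n\omega_{0,T}^{i/p}$.

    Apply Lemma~\ref{lem:taylor} with $\alpha=\blambda_{r,s}$ and
    $\beta=\bx_{s,t}$. By \eqref{eq:chen}, the left-hand side of
    \eqref{eq:taylor} is $\psi_{t,s}(\phi_{s,r}(z_0))-\psi_{t,r}(z_0)$. For
    $1\leq i\leq n$, both $\alpha^{(i)}$ and $\beta_u^{(i)}$ are linear
    combinations of products of components of $\bx_{r,s}$ and $\bx_{s,t}$ with
    total degree $i$, whose coefficients are universal polynomials in $u$ (see
    Notation~\ref{not:log}). By \eqref{eq:size}, their norms are at most
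    $c\,\omega_{r,t}^{i/p}$ for $u\in[0,1]$, where $c$ depends only on $n$ and
    $\mu$. The term of index $(i,j)$ in \eqref{eq:taylor} is thus bounded by
    $c^2\nu^2\omega_{r,t}^{(i+j)/p}$. Since $n+1\leq i+j\leq2n$, we may take
    $M:=(nc\nu)^2\max\{1,\omega_{0,T}\}^{(n-1)/p}$.
\end{proof}

The second lemma replaces the non-linear sewing lemma. It uses nothing about
$\phi$ and $\psi$ except \eqref{eq:bounds} and $\phi_{t,t}=\psi_{t,t}=\id$.

\begin{lemma}[Telescoping lemma]
    \label{lem:fan}
    Set $N:=(2\Lambda)^{1/(\theta-1)}$ and $C:=4(N+1)M$. Let $\pi\subset[0,T]$
    be finite, and let $(y_t)_{t\in\pi}$ satisfy $y_t=\phi_{t,s}(y_s)$ whenever
    $s<t$ are successive points of $\pi$. Then
    \begin{equation*}
        U_{r,t}:=\abs{y_t-\phi_{t,r}(y_r)}\leq C\omega_{r,t}^\theta
        \text{ for all }r\leq t\text{ in }\pi.
    \end{equation*}
\end{lemma}

\begin{proof}
    We use an induction on the number of points of $\pi\cap[r,t]$. If there are
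    at most two, then $U_{r,t}=0$. Otherwise, set $h:=\omega_{r,t}$ and list
    these points in increasing order. As long as some interior point of the
    list has neighbors $u<v$ with $\omega_{u,v}<h/N$, remove one such point.
    Let $r=s_0<\dotsb<s_m=t$ be the final list.

    \emph{The pieces are few.} No further point can be removed. Using the
    super-additivity of $\omega$ for even and odd $k$ separately,
    \begin{equation}
        \label{eq:few}
        (m-1)\frac{h}{N}\leq\sum_{k=1}^{m-1}\omega_{s_{k-1},s_{k+1}}\leq2h,
        \text{ so that }(m+1)Mh^\theta\leq\frac{C}{2}h^\theta.
    \end{equation}

    \emph{The pieces are small.} For each $k$, either $s_k$ and $s_{k+1}$ are
    successive in $\pi$, and then $U_{s_k,s_{k+1}}=0$, or
    $\omega_{s_k,s_{k+1}}<h/N$. In the latter case, $[s_k,s_{k+1}]\neq[r,t]$
    because $N>1$, so that the induction hypothesis applies. Hence,
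    \begin{equation}
        \label{eq:small}
        \Lambda\sum_{k=0}^{m-1}U_{s_k,s_{k+1}}
        \leq\Lambda C\Big(\frac{h}{N}\Big)^{\theta-1}\sum_{k=0}^{m-1}\omega_{s_k,s_{k+1}}
        \leq\frac{C}{2}h^\theta.
    \end{equation}

    \emph{The telescoping sum.} We write
    \begin{equation*}
        y_t-\psi_{t,r}(y_r)
        =\sum_{k=0}^{m-1}\big(\psi_{t,s_{k+1}}(y_{s_{k+1}})-\psi_{t,s_k}(y_{s_k})\big).
    \end{equation*}
    Add and subtract $\psi_{t,s_{k+1}}(\phi_{s_{k+1},s_k}(y_{s_k}))$ in the
    term of index $k$. By \eqref{eq:bounds}, this term has norm at most
    $\Lambda U_{s_k,s_{k+1}}+Mh^\theta$. Moreover, \eqref{eq:bounds} with $s=t$
    reads $\normsup{\phi_{t,r}-\psi_{t,r}}\leq Mh^\theta$. With \eqref{eq:few}
    and \eqref{eq:small},
    \begin{equation*}
        U_{r,t}\leq\Lambda\sum_{k=0}^{m-1}U_{s_k,s_{k+1}}+(m+1)Mh^\theta\leq Ch^\theta.
        \qedhere
    \end{equation*}
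\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
    Part (i) is Lemma~\ref{lem:fan} with $\pi=\{t_0,\dotsc,t_k\}$.

    For (ii), let $B_t$ be the closed ball with center $\phi_{t,0}(a)$ and
    radius $C\omega_{0,t}^\theta$. In particular, $B_0=\{a\}$. By the Tychonoff
    theorem, $K:=\prod_{t\in[0,T]}B_t$ is compact. For each pair $s\leq t$, the
    inequality in \eqref{eq:D} defines a closed subset of $K$, since
    $\phi_{t,s}$ is continuous.

    Any finitely many of these subsets have a common point. Indeed, let $\pi$
    consist of $0$ and of the times involved. Define $y$ on $\pi$ as in
    Lemma~\ref{lem:fan} with $y_0=a$, and set $y_t:=\phi_{t,0}(a)$ for
    $t\notin\pi$. The lemma gives the required inequalities. With $r=0$, it
    also shows that $y\in K$.

    By compactness, some $y\in K$ satisfies \eqref{eq:D} for all $s\leq t$.
    This path starts from~$a$. It is continuous because
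    \begin{equation*}
        \abs{y_t-y_s}\leq\abs{y_t-\psi_{t,s}(y_s)}+\normsup{F[\bx_{s,t}-1]}
        \leq(C+M)\omega_{s,t}^\theta+\mu\nu\sum_{i=1}^n\omega_{s,t}^{i/p}.
        \qedhere
    \end{equation*}
\end{proof}

\begin{remark}
    \label{rem:euler}
    As $\normsup{\phi_{t,s}-\psi_{t,s}}\leq M\omega_{s,t}^\theta$, one may
    replace $\phi_{t,s}$ in \eqref{eq:D} by the Euler expansion $F[\bx_{s,t}]$,
    or conversely, at the price of adding $M$ to the constant.
\end{remark}

\begin{remark}
    We also recover that $\phi$ is an almost flow in any Banach space. The main
    condition is \eqref{eq:iterates} with $k=2$. The other ones are the
    standard ODE bounds $\normsup{\phi_{t,s}-\id}\leq\eta$ and
    $\normlip{\phi_{t,s}}\leq e^\eta$, with
    $\eta:=c\nu\sum_{i=1}^n\omega_{s,t}^{i/p}$. The stability of $\cL$ under
    the BCHD product \cite[Hypothesis~3]{lejay} is not needed.
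\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dimension of the state space}
\label{sec:dim}

We show that the assumption on $\uV$ in Proposition~\ref{prop:main}(ii) cannot
be moved to $\cW$. We take a variant of the example of non-uniqueness of
A.~M.~Davie \cite{davie} and apply it to each coordinate of the space $c_0$ of
null sequences, as J.~Dieudonné did for ODEs \cite{dieudonne}.

\begin{proposition}
    Let $n=1$, $p=7/4$, $T=1$, $\omega_{s,t}=t-s$ and $\uV=\RR\times c_0$.
    There exist a finite dimensional $\cW$, as well as $\cL$, $F$ and $\bx$
    satisfying Hypotheses~\ref{hyp:algebra}--\ref{hyp:path}, and a point
    $a\in\uV$ such that no continuous path starting from $a$ satisfies
    \eqref{eq:D}, whatever the constant $C$.
\end{proposition}

\begin{proof}
    \emph{The driver.} Set $\xi_0:=0$ and
    $\xi_t:=t^4(\cos(t^{-6}),-\sin(t^{-6}))$, so that $\abs{\xi_t}=t^4$ and
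    $\abs{\dot\xi_t}\leq10t^{-3}$ on $(0,1]$ in the Euclidean norm. Let
    $h:=t-s>0$. If $s\geq h^{1/7}$, the bound on $\dot\xi$ gives
    $\abs{\xi_t-\xi_s}\leq10h^{4/7}$. Otherwise $t\leq2h^{1/7}$ and
    $\abs{\xi_t-\xi_s}\leq17h^{4/7}$. Thus $\xi$ is $1/p$-Hölder. Let $\cW$ be
    the tensor algebra over $\RR^2$ truncated at level $2$, with the
    $\ell^1$-norm. We take $\cL:=\cW_1$ and $\bx_{s,t}:=1+\xi_t-\xi_s$.

    \emph{The vector fields.} Let $\chi$ be smooth, equal to $1$ on $[-1,1]$
    and supported in $[-2,2]$. Set
    \begin{equation*}
        g(u,v):=2u\sqrt{v}\,\chi(u/v)\chi(v/4)\text{ for }v>0,
        \qquad g(u,v):=0\text{ for }v\leq0.
    \end{equation*}
    This function has compact support, is smooth away from the origin and is
    homogeneous of degree $3/2$ near the origin. It is therefore $\cC^1$, with
    a bounded and uniformly continuous gradient. Since also $g(u,0)=0$, the
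    formulas
    \begin{equation*}
        F[e_1](u,v):=(1,0)\text{ and }F[e_2](u,v):=\big(0,(g(u,v^k))_{k\geq1}\big)
    \end{equation*}
    define bounded, Lipschitz, $\cC^1$ maps from $\uV$ to $\uV$. Here
    $(e_1,e_2)$ is the canonical basis of $\RR^2$ and $v^k$ is the $k$-th
    coordinate of $v\in c_0$. With $F[1]:=\id$,
    Hypotheses~\ref{hyp:algebra}--\ref{hyp:path} hold. So do those of
    \cite[Proposition~2]{lejay}, once we set
    $F[e_ie_j]:=\dD F[e_j]\cdot F[e_i]$ and take the iterated Young integral
    of $\xi$ as the second level of $\bx$.

    \emph{A barrier.} Set $A_t:=\frac32t^2-\frac14t^8\sin(2t^{-6})$ on $(0,1]$.
    Then $t^2\leq A_t\leq2t^2$ and
    \begin{equation*}
        \dot A_t=3t+3t\cos(2t^{-6})-2t^7\sin(2t^{-6})=\xi^1_t\dot\xi^2_t,
    \end{equation*}
    where $\xi^1,\xi^2$ are the coordinates of $\xi$. The function
    $w_t:=(A_t)^2$ satisfies $\abs{\xi^1_t}\leq t^4\leq w_t\leq4$, so that
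    $g(\xi^1_t,w_t)=2\xi^1_tA_t$. Hence $w_t\to0$ as $t\to0$ and
    \begin{equation}
        \label{eq:scalar}
        \dot w_t=g(\xi^1_t,w_t)\,\dot\xi^2_t\text{ on }(0,1].
    \end{equation}

    \emph{Conclusion.} Assume that a continuous path $y=(u,v)$ starts from
    $a:=(0,(1/k)_{k\geq1})$ and satisfies \eqref{eq:D}. By
    Remark~\ref{rem:euler},
    \begin{equation*}
        y_t-y_s=F[\xi_t-\xi_s](y_s)+\mathrm{O}\big((t-s)^{8/7}\big).
    \end{equation*}
    Thus $y$ is differentiable on $(0,1]$ with $\dot y_t=F[\dot\xi_t](y_t)$. It
    follows that $u=\xi^1$ and that each $v^k$ solves \eqref{eq:scalar}. As
    $v^k_0>0$, we have $v^k_t>w_t$ for small $t>0$. By the Cauchy--Lipschitz
    theorem, two distinct solutions to \eqref{eq:scalar} never meet in $(0,1]$.
    Therefore $v^k_1>w_1\geq1$ for every $k$, which contradicts $v_1\in c_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
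\end{document}
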